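\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\del{\partial}
\def\one{{\hat 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
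\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title[Weyl Closure with Arbitrary Parameters]{Weyl Closure of Hypergeometric Systems with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 33C70, 32C38; Secondary: 14M25, 13N10}

\begin{abstract}
We describe the Weyl closure of the $A$-hypergeometric system $H_A(\beta)$ for every pointed matrix $A$ and every parameter $\beta$. We obtain necessary and sufficient conditions for $H_A(\beta)$ to be Weyl closed, and for it to be the annihilator of a single function.
\end{abstract}

\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}

Write $D$ for the complex Weyl algebra on $x_1,\dots,x_n,\del_1,\dots,\del_n$. The \emph{Weyl closure} of a left ideal $I\subseteq D$ consists of the operators $P$ such that $hP\in I$ for some nonzero $h\in\CC[x]$. Thus $I$ is \emph{Weyl closed}, meaning equal to its Weyl closure, exactly when $D/I$ has no $\CC[x]$-torsion. This notion is due to Tsai \cite{tsai}. When $I$ has finite rank, its Weyl closure is the set of all operators that kill the holomorphic solutions of $I$ near a generic point.

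Matusevich \cite[Theorem~2.7]{matusevich} proved that if $\beta$ is nonresonant, the $A$-hypergeometric system $H_A(\beta)$ is the annihilator of any fully supported series solution. She deduced that $H_A(\beta)$ is Weyl closed for very generic $\beta$. Saito \cite{saito-irr} later showed that $D/H_A(\beta)$ is simple if and only if $\beta$ is nonresonant. So for these parameters $H_A(\beta)$ is the annihilator of each of its nonzero solutions. Neither result decides the question for resonant parameters, which include all the integral ones.

In this article we remove every hypothesis on $\beta$. Our main result, Theorem~\ref{thm:main}, identifies the submodules of $D/H_A(\beta)$ with the submodules of an explicit finite dimensional module built from the faces of $A$, and locates the Weyl closure among them. It attaches two integers $\mu_p$ and $\rho_p$ to each element $p$ of a finite poset, and states that
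\begin{align*}
H_A(\beta)\text{ is Weyl closed} &\iff \mu_p=0\text{ whenever }\rho_p=0,\\
H_A(\beta)\text{ is the annihilator of one function} &\iff \mu_p\le\rho_p\text{ for all }p.
\end{align*}
The matrix $A$ need not be homogeneous, normal or Cohen--Macaulay. The numbers $\rho_p$ satisfy a recursion involving volumes of faces, and the numbers $\mu_p$ are computed by linear algebra. We give purely combinatorial rules for $\mu_p$ when $\beta$ is not rank-jumping, which covers all $\beta$ in the Cohen--Macaulay case, and for all $\beta$ when the cone of $A$ is simplicial. We also show that no rule of that kind exists in general.

Here is an example of what can happen at a resonant parameter. The three roots $\zeta(x)$ of the cubic $f(z)=x_1+x_2z+x_3z^2+x_4z^3$ span the solution space of $H_A(\beta)$ for
\[
A=\begin{bmatrix}1&1&1&1\\0&1&2&3\end{bmatrix},\qquad \beta=(0,-1);
\]
see \cite{sturmfels}.

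{\bf Question:} Does $H_A(\beta)$ contain every operator that kills the roots?

It does not. Let $X=x_2\del_1+2x_3\del_2+3x_4\del_3$. Since $\del_j\zeta=-\zeta^{j-1}/f'(\zeta)$, we have $X\zeta=-1$, so $P=\del_1X$ kills the roots. We show in Example~\ref{ex:cubic} that $P\notin H_A(\beta)$, and that $H_A(\beta)+DP$ is the Weyl closure. For this matrix, $H_A(\beta)$ fails to be Weyl closed exactly when $\beta\in\ZZ^2$ and precisely one of $\beta_2$ and $3\beta_1-\beta_2$ is negative. If we change the second row of $A$ to $(0,1,3,4)$ and take $\beta=(1,2)$, we get a system that is Weyl closed but is not the annihilator of any one function (Corollary~\ref{coro:curves}).

Several ingredients come from earlier work. Our poset is assembled from Saito's sets $E_\tau(\beta)$ \cite{saito-iso}. These are closely related to the ranking lattices with which Berkesch \cite{berkesch} computes the rank of $H_A(\beta)$ from the Euler--Koszul homology of \cite{mmw}. Saito \cite{saito-irr} determined the simple \emph{quotients} of $D/H_A(\beta)$, whereas Weyl closure is governed by the simple \emph{submodules}. For normal homogeneous $A$ one could pass between the two by Steiner's duality theorem \cite{steiner-dual}, but in general the dual of an $A$-hypergeometric module is not $A$-hypergeometric \cite{walther}. Composition factors are studied, under hypotheses on $A$ and $\beta$, in \cite{fang,rw}.

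The sheaves we use are those of combinatorial intersection cohomology \cite{bbfk,bressler-lunts}. The idea that their endomorphism algebra governs perverse sheaves on the dual toric variety is due to Braden and Lunts \cite{braden-lunts}, who treat unipotent monodromy on normal toric varieties. Theorem~\ref{thm:functor} is a $D$-module counterpart of this for arbitrary $A$ and $\beta$, which we prove directly. We do not consider Horn systems.

The article is organized as follows. Section~\ref{sec:statement} contains the definitions and the statement of the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:criteria} gives the combinatorial criteria and the examples.

\section{A-hypergeometric Systems}
\label{sec:statement}

Fix $\beta\in\CC^d$ and a $d\times n$ integer matrix $A=(a_{ij})$ whose columns $a_1,\dots,a_n$ generate $\ZZ^d$. We assume that $A$ is \emph{pointed}: its columns lie in an open half space.

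A \emph{face} $\tau$ is the set of indices of the columns lying on a face of $\RR_{\ge0}A$. We write $A_\tau$ for the corresponding submatrix, and $\NN\tau,\ZZ\tau,\CC\tau$ for the spans of its columns. Let $\vol(\tau)$ be the volume of the convex hull of these columns and the origin, normalized so that a unimodular simplex of $\ZZ\tau$ has volume $1$. In particular $\vol(\emptyset)=1$. For a facet $\sigma$, let $\nu_\sigma$ be the primitive integral linear form that vanishes on $\sigma$ and is nonnegative on $A$.

\begin{definition}
Let $S=\CC[\del]$, $I_A=\langle\del^u-\del^v: Au=Av\rangle\subseteq S$ and $E_i=\sum_j a_{ij}x_j\del_j$. The \emph{$A$-hypergeometric system} \cite{gkz} and its module are
\[
H_A(\beta)=DI_A+\sum_{i=1}^d D(E_i-\beta_i),\qquad M_A(\beta)=D/H_A(\beta).
\]
\end{definition}

Grade $D$ by $\deg\del_j=a_j=-\deg x_j$. On a $\ZZ^d$-graded $D$-module $M$, let $s=(s_1,\dots,s_d)$ act in degree $c$ as $E-\beta+c$. The $s_i$ are commuting $D$-linear endomorphisms of $M$. The \emph{Euler--Koszul homology} of a graded $S$-module $G$ is the Koszul homology of $s$ on $D\otimes_SG$. We need the following known facts.

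\begin{theorem}[{\cite{adolphson}, \cite[Proposition~5.1, Theorems~1.1 and~6.6]{mmw}}]
\label{thm:mmw}
The Euler--Koszul homology of a finitely generated graded $S/I_A$-module is holonomic. The rank of $M_A(\beta)$ equals $\vol(A)$ if and only if the higher Euler--Koszul homology of $S/I_A$ vanishes. This holds for all $\beta$ if $S/I_A$ is Cohen--Macaulay.
\end{theorem}

The parameter $\beta$ is \emph{rank-jumping} if the rank differs from $\vol(A)$.

\begin{definition}
A \emph{resonant coset} is a set $p=b+\ZZ\tau$, where $\tau$ is a face, $b\in\ZZ^d$ and $\beta\in b+\CC\tau$. It determines its face $\tau_p=\tau$. Let $\cP$ be the set of resonant cosets, ordered by inclusion, and let
\[
U=\{p\in\cP: p\cap\NN A\ne\emptyset\}.
\]
\end{definition}

The poset $\cP$ is finite, with greatest element $\one=\ZZ^d$. The map $q\mapsto\tau_q$ identifies the interval $[p,\one]$ with the lattice of faces containing $\tau_p$. We write $q\lessdot p$ if $p$ covers $q$. The set $U$ is an upper set, and its elements with face $\tau$ correspond to Saito's set $E_\tau(\beta)$. The parameter $\beta$ is nonresonant exactly when $\cP=\{\one\}$.

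Let $(R,\mm)$ be the localization of $\CC[s]$ at the origin of $\CC^d$. Let $R_p$ be the local ring of $\CC\tau_p$ at the origin, a quotient of $R$. A \emph{sheaf} $\cG$ on $\cP$ is a family of $R_p$-modules $\cG_p$ with compatible $R$-linear maps $\cG_p\to\cG_q$ for $q\le p$. Equivalently, it is a module over the sheaf of rings $\cA$ with stalks $R_p$, in the topology whose open sets are the lower sets. Its sections over a lower set $Z$ are $\cG(Z)=\varprojlim_{q\in Z}\cG_q$. For an upper set $V$, put
\[
\Gamma_V\cG=\ker\big(\cG_\one\to\cG(\cP\setminus V)\big).
\]

\begin{definition}
For $p\in\cP$, define a sheaf $\cL^p$ recursively. Set $\cL^p_q=0$ if $q\not\ge p$, and $\cL^p_p=R_p$. For $q>p$, let
\[
\cL^p_q\longrightarrow\cL^p(\{r:r<q\})
\]
be a minimal free cover over $R_q$. Put $\cL=\bigoplus_p\cL^p$ and $B=\End(\cL)$.
\end{definition}

The sheaves $\cL^p$ are flabby, since sections extend one point at a time. They are localizations of the simple pure sheaves of \cite{bbfk,bressler-lunts}. Let $g_{pq}$ be the rank of $\cL^p_q$. Our cones are rational, so $g_{pq}$ is the sum of the coefficients of the toric $g$-polynomial of a polytope with face lattice $[p,q]$ \cite{bbfk}.

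\begin{definition}
\label{def:numbers}
Define integers $\rho_p$ by the recursion
\begin{equation}
\label{eqn:rho}
\sum_{q\le p}g_{qp}\,\rho_q=\vol(\tau_p),\qquad p\in\cP,
\end{equation}
and call $p$ \emph{thin} if $\rho_p=0$. Define a finite dimensional $B$-module by
\[
N=\bigoplus_{p\in\cP}N_p,\qquad N_p=\Gamma_U\cL^p/\mm\,\Gamma_U\cL^p.
\]
A morphism $\varphi:\cL^p\to\cL^q$ is \emph{radical} if $q\ne p$, or if $q=p$ and $\varphi(\cL^p_p)\subseteq\mm\cL^p_p$. Let $\mu_p$ be the dimension of the subspace of $N_p$ killed by all radical morphisms with source $\cL^p$.
\end{definition}

All of these objects are localizations of modules graded by the degree in $s$, and only morphisms of bounded degree act nontrivially on $N$. Finding $N$ and the $\mu_p$ is therefore a finite problem in linear algebra, with no computation in $D$.

\begin{theorem}
\label{thm:main}
Let $A$ be pointed and let $\beta\in\CC^d$ be arbitrary. There are pairwise nonisomorphic simple $D$-modules $L_p$ of rank $\rho_p$, for $p\in\cP$, and an isomorphism $F$ from the lattice of $D$-submodules of $M_A(\beta)$ to the lattice of $B$-submodules of $N$, with the following properties.
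\begin{enumerate}
\item The composition factors of a submodule $M'$ are the $L_p$, with multiplicities $\dim(F(M')\cap N_p)$. In particular, $\rank M_A(\beta)=\sum_p\rho_p\dim N_p$.
\item The socle of $M_A(\beta)$ is $\bigoplus_pL_p^{\mu_p}$.
\item The image in $M_A(\beta)$ of the Weyl closure of $H_A(\beta)$ corresponds to
\[
\{v\in N:\varphi(v)=0\text{ for all }\varphi:\cL\to\cL^q\text{ with $q$ not thin}\}.
\]
\item $H_A(\beta)$ is Weyl closed if and only if $\mu_p=0$ for every thin $p$.
\item $H_A(\beta)$ is the annihilator of a germ of a holomorphic function if and only if $\mu_p\le\rho_p$ for every $p$. In that case, it is the annihilator of a generic solution at a generic point.
\end{enumerate}
\end{theorem}

\section{Submodules and Sheaves}
\label{sec:proof}

We first let the parameter vary near $\beta$. The resulting modules have a simple homological algebra, which we match with that of sheaves on $\cP$. We then return to $\beta$ by a Koszul complex.

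Let $\cB$ be the abelian category of $\ZZ^d$-graded $D$-modules on which the action of $\CC[s]$ extends to $R$, with maps of degree zero. For a graded $S$-module $G$, put
\[
\Phi(G)=R\otimes_{\CC[s]}(D\otimes_SG).
\]
The functor $\Phi$ is exact, and is left adjoint to the exact forgetful functor. Hence $\cB$ has enough projectives, and
\begin{equation}
\label{eqn:adjoint}
\Ext^i_\cB(\Phi(G),M)=\Ext^i_S(G,M)_0,
\end{equation}
where the right side is the degree zero part of graded Ext. Note that $M_A(\beta)=\Phi(S/I_A)/\mm\,\Phi(S/I_A)$.

Let $\del_j$ act on $\CC[\ZZ^d]=\bigoplus_c\CC t^c$ as $t^{a_j}$, and put $T=\Phi(\CC[\ZZ^d])$. Call $Q\subseteq\ZZ^d$ \emph{stable} if $Q+\NN A\subseteq Q$. Such a set spans a submodule $\CC[Q]$. For stable sets $Q\subseteq Q'$, we write $\CC[Q'\setminus Q]=\CC[Q']/\CC[Q]$. Let $U(Q)$ be the upper set of resonant cosets that meet $Q$.

If $b$ and $b'$ lie in the same coset of $\ZZ\tau$, then $b+\NN\tau$ meets $b'+\NN\tau$. It follows that $Q\mapsto U(Q)$ preserves finite intersections, as well as unions.

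\begin{lemma}
\label{lemma:depends}
If $\beta\notin b+\CC\tau$, then $\Phi(\CC[b+\NN\tau])=0$. If $Q$ is stable, the submodule $\Phi(\CC[Q])$ of $T$ depends only on $U(Q)$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ that vanishes on $\CC\tau$ and has $\ell(\beta-b)\ne0$. The operator $\ell(E)=\sum_{j\notin\tau}\ell(a_j)x_j\del_j$ kills the generator $1\otimes t^b$. Therefore so does the unit $\ell(s)+\ell(\beta-b)$ of $R$. This proves the first claim.

For the second, we may assume that $Q\subseteq Q'$ and $U(Q)=U(Q')$. Every finitely generated graded submodule of $\CC[Q'\setminus Q]$ has a prime filtration, with quotients $\CC[b+\NN\tau]$ where $b+\NN\tau\subseteq Q'\setminus Q$. If $b+\ZZ\tau$ were resonant, it would lie in $U(Q')=U(Q)$, and then $b+\NN\tau$ would meet $Q$. So $\Phi$ kills all these quotients. As $\Phi$ commutes with direct limits, it kills $\CC[Q'\setminus Q]$.
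\end{proof}

Call a point $b\in p$ \emph{deep} if $\nu_\sigma(b)>\operatorname{Re}\nu_\sigma(\beta)$ for all facets $\sigma\not\supseteq\tau_p$. Any point of $p$ becomes deep after adding a large multiple of $\sum_{j\in\tau_p}a_j$. For deep $b$,
\begin{equation}
\label{eqn:deep}
U(b+\NN A)=[p,\one].
\end{equation}
Indeed, let $q$ meet $b+\NN A$. For a facet $\sigma\supseteq\tau_q$, the form $\nu_\sigma$ has the constant value $\nu_\sigma(\beta)$ on $q$, so $\sigma\supseteq\tau_p$. Hence $\tau_q\supseteq\tau_p$ and $q\subseteq b+\CC\tau_q$. Then $q$ meets $b+\NN\tau_q$, so $b\in q$ and $q\ge p$. The other inclusion is clear.

By (\ref{eqn:deep}), every upper set $V$ has the form $U(Q)$. Define $W_V=\Phi(\CC[Q])\subseteq T$. Since $\Phi$ is exact, $V\mapsto W_V$ takes unions to sums and preserves intersections.

Call $Y\subseteq\cP$ \emph{convex} if $Y=V'\setminus V$ for upper sets $V\subseteq V'$, and put $W_Y=W_{V'}/W_V$. This is canonically independent of $V$ and $V'$: compare with the smallest choice of $V'$, using the second isomorphism theorem. We abbreviate
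\[
W_p=W_{\{p\}},\qquad T_p=W_{\{q:q\le p\}}.
\]
Then $W_p\subseteq T_p$, and $W_Y$ has a filtration whose quotients are the $W_p$ with $p\in Y$, each occurring once. Moreover,
\[
M_A(\beta)=W_U/\mm W_U.
\]

Let $\pp_\tau\subseteq S$ be the annihilator of $\CC[\NN\tau]$, and let $\del_\tau=\prod_{j\in\tau}\del_j$.

\begin{lemma}
\label{lemma:Tp}
Let $\tau=\tau_p$ and let $b\in p$ be deep.
\begin{enumerate}
\item The inclusion $W_p\subseteq T_p$ is obtained by applying $\Phi$ to $\CC[b+\NN\tau]\subseteq\CC[p]$.
\item $T_p$ is a free $R_p$-module, and $\nabla_p=T_p/\mm T_p$ has rank $\vol(\tau)$.
\item $\Ext^i_S(S/\pp_\tau,T_p)$ is $\bigoplus_{c\in p}R_p\,(1\otimes t^c)$ for $i=0$, and is zero for $i>0$. The elements of $\nabla_p$ killed by $\pp_\tau$ form $\bigoplus_{c\in p}\CC\,(1\otimes t^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integral linear form $h$ that vanishes on the columns in $\tau$ and is positive on the others. It has the constant value $h(\beta)$ on $p$. The sets $Q=\{c:h(c)>h(\beta)\}$ and $Q'=Q\cup p$ are stable. We have $U(Q)=\{q:\tau_q\not\subseteq\tau\}$ and $U(Q')\setminus U(Q)=\{q:q\le p\}$. So $T_p=\Phi(\CC[p])$. Replacing $Q'$ by $Q\cup(b+\NN A)$ and using (\ref{eqn:deep}) gives (1).

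Put $\theta_j=x_j\del_j$. The $\del_j$ with $j\in\tau$ act invertibly on $\CC[p]$, so
\[
D\otimes_S\CC[p]=\CC[x_j:j\notin\tau]\otimes\CC[\theta_j:j\in\tau]\otimes\CC[p].
\]
Here $\del_j$ acts as $\del/\del x_j$ if $j\notin\tau$, and sends $f(\theta)\otimes t^c$ to $f(\theta+e_j)\otimes t^{c+a_j}$ if $j\in\tau$. On the summand indexed by $t^c$, the vector $s$ acts as multiplication by $\sum_{j\in\tau}a_j\theta_j-\beta+c$, which takes values in $\CC\tau$.

Choose a basis $u_1,\dots,u_k$ of $\ker_\ZZ A_\tau$, and linear forms $z_1,\dots,z_k$ in $\theta$ with $z_i(u_j)=\delta_{ij}$. Changing coordinates in each summand gives
\begin{equation}
\label{eqn:Tp}
T_p=\CC[x_j:j\notin\tau]\otimes\CC[z_1,\dots,z_k]\otimes R_p\otimes\CC[p],
\end{equation}
where $\del^{u_i}-1$ acts as the difference operator in $z_i$. In particular $T_p$ is free over $R_p$.

Now choose $c\in p$ such that $c+\NN\tau$ meets each of the finitely many $q\le p$. Using $Q\cup(c+\NN A)$ in place of $Q'$ shows that $T_p=\Phi(\CC[c+\NN\tau])$. Thus $\nabla_p=\CC[x_j:j\notin\tau]\otimes M_{A_\tau}(\beta-c)$. By freeness, the higher Euler--Koszul homology for $A_\tau$ and $\beta-c$ vanishes. Theorem~\ref{thm:mmw} then gives (2).

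To prove (3), we may invert $\del_\tau$. The ideal $\pp_\tau$ is then generated by the regular sequence formed by the $\del_j$ with $j\notin\tau$ and the $\del^{u_i}-1$. Each of these acts on its own polynomial variable in (\ref{eqn:Tp}), surjectively and with the constants as kernel. Its Koszul complex therefore gives the claims for both $T_p$ and $\nabla_p$.
\end{proof}

If $Y$ is convex and $q\in Y$, the identity of $T$ induces a map $\pi_{Y,q}:W_Y\to T_q$.

\begin{lemma}
\label{lemma:ext}
Let $Y$ be convex. Then $\Ext^i_\cB(W_Y,T_q)=0$ for $i>0$. The module $\Hom_\cB(W_Y,T_q)$ is free over $R_q$ with basis $\pi_{Y,q}$ if $q\in Y$, and is zero otherwise.
\end{lemma}

\begin{proof}
By the filtration of $W_Y$, it suffices to treat $Y=\{p\}$. By (\ref{eqn:adjoint}), we must compute $\Ext^i_S(\CC[b+\NN\tau_p],T_q)_0$, with $b$ deep.

If $\tau_p\not\subseteq\tau_q$, take a facet $\sigma$ that contains $\tau_q$ but not $\tau_p$. The degrees of $T_q$ lie in $q-\NN A$, where $\nu_\sigma\le\nu_\sigma(\beta)$. The module $\CC[b+\NN\tau_p]$ has a free resolution with generators in degrees from $b+\NN A$, where $\nu_\sigma>\nu_\sigma(\beta)$. So all the groups vanish.

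If there is $j\in\tau_q\setminus\tau_p$, then $\del_j$ acts as zero on the first argument and invertibly on the second. Again all the groups vanish.

If $\tau_p=\tau_q$, take the degree $b$ part of Lemma~\ref{lemma:Tp}(3) for $T_q$, and note that $b\in q$ exactly when $p=q$.
\end{proof}

For convex $Y$, let $\cA_Y$ be the sheaf with stalk $R_q$ at each $q\in Y$ and zero elsewhere, and put $\Gamma_Y\cG=\Hom(\cA_Y,\cG)$. If $Y=Z'\setminus Z$ for lower sets $Z\subseteq Z'$, then $\Gamma_Y\cG=\ker(\cG(Z')\to\cG(Z))$. This agrees with our notation for upper sets. Since $\Ext^i(\cA_Z,\cG)=H^i(Z,\cG)$ for open $Z$, the sequence $0\to\cA_Z\to\cA_{Z'}\to\cA_Y\to0$ shows that
\begin{equation}
\label{eqn:flabby}
\Ext^i(\cA_Y,\cG)=0\quad\text{for $i>0$ and $\cG$ flabby.}
\end{equation}

Let $\cT$ be the full triangulated subcategory of the bounded derived category of $\cB$ generated by the $T_p$. By induction on $p$ it contains each $W_p$, and hence each $W_Y$.

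\begin{proposition}
\label{prop:derived}
There is a fully faithful contravariant functor $\Psi$ from $\cT$ to the derived category of sheaves on $\cP$, with $\Psi(W_Y)=\cA_Y$. The functor
\[
F(M)=\RHom(\Psi(M),\cL)
\]
from $\cT$ to the derived category of $B$-modules is fully faithful, and $F(W_Y)=\Gamma_Y\cL$. These identifications respect the natural inclusions and projections among the $W_Y$. If $K$ is a bounded complex of finitely generated free $R$-modules, then
\[
\Psi(M\otimes_RK)=\Hom_R(K,\Psi(M)),\qquad F(M\otimes_RK)=F(M)\otimes_RK.
\]
\end{proposition}

\begin{proof}
We use the following consequence of the five lemma twice. A triangulated functor that is bijective on morphisms between all shifts of a set of generators is fully faithful.

By Lemma~\ref{lemma:ext}, $\Hom(T_p,T_q)$ is zero unless $q\le p$, in which case it is free over $R_q$ on the projection. So left modules over $\Lambda=\End(\bigoplus_pT_p)$ are the same as sheaves on $\cP$. Set $\Psi(M)=\RHom_\cB(M,\bigoplus_pT_p)$. Lemma~\ref{lemma:ext} gives $\Psi(W_Y)=\cA_Y$. This respects the natural maps, since they and the $\pi_{Y,q}$ are all induced by the identity of $T$. The functor $\Psi$ takes $\bigoplus_pT_p$, which has no higher self-extensions, to the free module $\Lambda$. So it is fully faithful on $\cT$.

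The sheaf $\cL^p$ has a finite filtration whose quotients are one copy of $\cA_{\{p\}}$ and copies of the $\cA_{\{q\}}$ with $q>p$. By (\ref{eqn:flabby}), $\Ext^i(\cL,\cL)=0$ for $i>0$. Thus $\RHom(-,\cL)$ takes $\cL$ to $B$, and is fully faithful on the triangulated category generated by the $\cL^p$. By descending induction this category contains every $\cA_{\{p\}}$, so it contains $\Psi(\cT)$. Hence $F$ is fully faithful, and $F(W_Y)=\Gamma_Y\cL$ by (\ref{eqn:flabby}).

The last two formulas hold at the level of complexes when both functors are computed with projective resolutions.
\end{proof}

We now turn to modules of finite length. Let $\cC\subseteq\cB$ consist of the modules of finite length over $D$ on which $\mm$ acts nilpotently and $I_A$ acts locally nilpotently. The grading of such a module is its decomposition into generalized eigenspaces of $E$. So $\cC$ is a full subcategory of the category of all $D$-modules, closed under subquotients.

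Taking the commutator with an element of $S$ lowers the degree in $x$. Hence an ideal of $S$ that kills $G$ acts locally nilpotently on $\Phi(G)$. By Theorem~\ref{thm:mmw} and the filtration of $W_Y$, all the modules $\Tor^R_i(W_Y,\CC)$ therefore lie in $\cC$.

Let $L_p$ be the image of $W_p$ in $\nabla_p$. The following lemma should be compared with the description of simple modules in \cite{saito-irr}.

\begin{lemma}
\label{lemma:simples}
The module $L_p$ is the only simple submodule of $\nabla_p$. Every simple module in $\cC$ is isomorphic to some $L_p$.
\end{lemma}

\begin{proof}
Let $\tau=\tau_p$. By Lemma~\ref{lemma:Tp}, $L_p$ is nonzero, and is generated by $1\otimes t^b$ for any deep $b\in p$. A nonzero submodule of $\nabla_p$ contains a nonzero homogeneous element killed by $\pp_\tau$. By Lemma~\ref{lemma:Tp}(3), it contains $1\otimes t^c$ for some $c\in p$. Multiplying by a power of $\del_\tau$ makes $c$ deep, so the submodule contains $L_p$.

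Let $L\in\cC$ be simple, so that $\mm L=0$. An associated prime of the graded $S$-module $L$ contains $I_A$, and so equals some $\pp_\tau$. This gives an embedding $\CC[b+\NN\tau]\to L$. By Lemma~\ref{lemma:depends}, the coset $p=b+\ZZ\tau$ is resonant, and we may take $b$ deep. We obtain a surjection $W_p/\mm W_p\to L$.

The $\del_\tau$-power torsion of $L$ is a proper $D$-submodule, so it is zero. The kernel of $W_p/\mm W_p\to L_p$ is $\del_\tau$-power torsion, because $W_p\to T_p$ becomes an isomorphism when $\del_\tau$ is inverted. Hence $L$ is a quotient of $L_p$.
\end{proof}

Let $\CC_p=\cL^p_p/\mm\cL^p_p$. We regard it as the one-dimensional $B$-module on which the identity of $\cL^p$ acts as $1$ and all radical morphisms act as zero.

\begin{theorem}
\label{thm:functor}
The category $\cC$ is contained in $\cT$, and $F$ restricts to an exact fully faithful functor from $\cC$ to $B$-modules. Moreover $F(L_p)=\CC_p$, and for convex $Y$,
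\[
F\big(\Tor^R_i(W_Y,\CC)\big)=\Tor^R_i(\Gamma_Y\cL,\CC).
\]
In particular, $F(M_A(\beta))=N$.
\end{theorem}

\begin{proof}
We show that $L_p\in\cT$ and $F(L_p)=\CC_p$, by induction on $\tau=\tau_p$. Call a module in $\cC$ \emph{small} if $\del_\tau$ and all the $\del_j$ with $j\notin\tau$ act locally nilpotently on it. Since $\del_{\tau_q}$ acts injectively on $L_q$, the composition factors $L_q$ of a small module have $\tau_q\subsetneq\tau$. By induction, small modules lie in $\cT$, and $F$ takes them to complexes concentrated in degree $0$.

Let $K_p$ be the Koszul complex on linear forms that restrict to coordinates on $\CC\tau$. The modules $T_p$ and $F(T_p)=\cL_p$ are free over $R_p$. So $\nabla_p\simeq T_p\otimes K_p$ lies in $\cT$, and $F(\nabla_p)=\cL_p/\mm\cL_p$. The quotient $\nabla_p/L_p$ is small. Hence $L_p\in\cT$, the complex $F(L_p)$ has no cohomology in negative degrees, and $H^0F(L_p)$ embeds in $\cL_p/\mm\cL_p$.

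Next consider the map $W_p\otimes K_p\to L_p$. The homology modules of its source are summands of the $\Tor^R_i(W_p,\CC)$, so they lie in $\cC$. The map is surjective in degree $0$, and becomes a quasi-isomorphism when $\del_\tau$ is inverted. So its cone has small cohomology, all in negative degrees, and $F$ of the cone lies in negative degrees. Also, $F(W_p\otimes K_p)=\Gamma_{\{p\}}\cL\otimes K_p$ lies in degrees $\le0$. Hence $F(L_p)$ has no cohomology in positive degrees, and $\Gamma_{\{p\}}\cL$ surjects onto $H^0F(L_p)$.

Together these show that
\[
F(L_p)=\operatorname{image}\big(\Gamma_{\{p\}}\cL\longrightarrow\cL_p/\mm\cL_p\big).
\]
For $q<p$, the module $\Gamma_{\{p\}}\cL^q$ is the kernel of a minimal free cover, so it lies in $\mm\cL^q_p$. For $q=p$, it is all of $R_p$. The image is therefore $\CC_p$, which completes the induction.

By Lemma~\ref{lemma:simples}, it follows that $\cC\subseteq\cT$ and that $F$ takes $\cC$ to complexes concentrated in degree $0$. So $F$ is exact on $\cC$, and commutes with homology for bounded complexes whose homology lies in $\cC$. Apply this to $W_Y\otimes K$, where $K$ is the Koszul complex on $s_1,\dots,s_d$, to obtain the formula for $\Tor$.
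\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\cC$. As $F$ is exact and faithful, it embeds the lattice of submodules of $M$ in that of $F(M)$. A simple submodule of $F(M)$ is isomorphic to some $\CC_p$, so by fullness it comes from a map $L_p\to M$. Dividing by the image and using induction on length, we see that every submodule of $F(M)$ comes from $M$.

Exactness also shows that the multiplicity of $L_p$ in $M$ is that of $\CC_p$ in $F(M)$. In particular, $L_q$ occurs $g_{qp}$ times in $\nabla_p$. By Lemma~\ref{lemma:Tp}(2), the ranks of the $L_q$ satisfy (\ref{eqn:rho}), so $\rank L_q=\rho_q$.

Now let $M=M_A(\beta)$. We have proved (1). Part (2) follows from $\End(L_p)=\CC$ and from $\Hom_D(L_p,M)=\Hom_B(\CC_p,N)$, which has dimension $\mu_p$.

The image of the Weyl closure in $M$ is the $\CC[x]$-torsion of $M$. This is the largest submodule of rank zero, that is, the largest submodule all of whose composition factors $L_p$ have $p$ thin. That gives (3). The torsion vanishes exactly when it contains no simple submodule, which gives (4).

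For (5), let $\cO$ be the ring of holomorphic germs at some point. A solution $f\in\cO$ has annihilator $H_A(\beta)$ exactly when the corresponding map $M\to\cO$ is injective, or equivalently, injective on the socle. Since $\End(L_p)=\CC$, a map $\bigoplus_pL_p^{\mu_p}\to\cO$ is injective exactly when, for each $p$, its $\mu_p$ components in $\Hom_D(L_p,\cO)$ are linearly independent.

At a point outside the singular loci of the $L_p$, the space $\Hom_D(L_p,\cO)$ has dimension $\rho_p$, and $\Hom_D(-,\cO)$ is exact on $\cC$. At any other point the dimension is at most $\rho_p$, by restriction to a nearby generic point. So the inequalities $\mu_p\le\rho_p$ are necessary. Suppose they hold. At a generic point, every map from the socle to $\cO$ extends to $M$. The independence condition then defines a nonempty Zariski open set of solutions.
\end{proof}

\section{Combinatorial Criteria}
\label{sec:criteria}

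In this section we evaluate $\mu_p$ in two large families. Put
\[
U^*=\{p\in\cP: U\cap[p,\one]=\{\one\}\}.
\]
This is an upper set. It consists of the $p$ such that $p+\ZZ\sigma$ misses $\NN A$ for every facet $\sigma\supseteq\tau_p$.

\begin{theorem}
\label{thm:nonjumping}
Suppose that $\beta$ is not rank-jumping. Then $\mu_p=1$ if $p$ is a minimal element of $U^*$, and $\mu_p=0$ otherwise. Consequently, the following are equivalent:
\begin{enumerate}
\item $H_A(\beta)$ is Weyl closed;
\item $H_A(\beta)$ is the annihilator of a single function;
\item no minimal element of $U^*$ is thin.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex on $s_1,\dots,s_d$. For any $\beta$ and any $M'\in\cT$, Proposition~\ref{prop:derived} gives
\begin{equation}
\label{eqn:hom}
\Hom_\cT(M',W_U\otimes K[i])=H^i\big(\mathrm R\Gamma_U(\Psi(M'))\otimes K\big).
\end{equation}

For a convex set $Y$, let $\underline\CC_Y$ be the constant sheaf of vector spaces on $Y$, extended by zero. Let $\cI_p^i$ be the sum of the flabby sheaves $\underline\CC_{[r,\one]}$, over the $r\ge p$ with $\dim\CC\tau_r=\dim\CC\tau_p+i$. Incidence numbers of faces make $\cI_p^\bullet$ a complex. Its stalk at $q>p$ is the augmented cellular cochain complex of a polytope with face lattice $[p,q]$, which is exact. So $R_p\otimes\cI_p^\bullet$ is a flabby resolution of $\cA_{\{p\}}$.

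The space $\Gamma_U\underline\CC_{[r,\one]}$ is $\CC$ if $r\in U$ and zero otherwise. Thus the complex $C_p=\Gamma_U\cI_p^\bullet$ has a basis indexed by $U\cap[p,\one]$. Its top degree is $\kappa=d-\dim\CC\tau_p$. The group $H^\kappa(C_p)$ is $\CC$ if $p\in U^*$, and is zero otherwise. By (\ref{eqn:hom}),
\begin{equation}
\label{eqn:cellular}
\Hom_\cT(W_p,W_U\otimes K[i])=\bigoplus_{k=0}^\kappa H^{i+k}(C_p)\otimes{\textstyle\bigwedge^k}\CC^\kappa.
\end{equation}

Now let $\beta$ not be rank-jumping, so that $W_U\otimes K\simeq M=M_A(\beta)$. The left side of (\ref{eqn:cellular}) vanishes for $i<0$, which forces $H^j(C_p)=0$ for $j<\kappa$. So $\Hom(W_p,M)=H^\kappa(C_p)$. As $L_p$ is a quotient of $W_p$, we get $\mu_p\le1$ for all $p$, and $\mu_p=0$ for $p\notin U^*$.

Let $p$ be minimal in $U^*$. The image of a nonzero map $W_p\to M$ has a simple submodule $L_q$, and $q\in U^*$ by the above. This $L_q$ is a composition factor of $W_p/\mm W_p$. So $\Gamma_{\{p\}}\cL^q\ne0$, and $q\le p$. Hence $q=p$ and $\mu_p=1$.

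Finally, let $p\in U^*$ not be minimal, and choose $q\in U^*$ with $q\lessdot p$. Take a linear form $\ell$ that vanishes on $\CC\tau_q$ but not on $\CC\tau_p$. Since $\ell(s)$ kills $W_q$, multiplication by $\ell(s)$ defines a map $\lambda:W_{\{q,p\}}\to W_p$. The map $\Psi(\lambda)$ is multiplication by $\ell$ on the stalk at $p$, so it fits in an exact sequence
\[
0\to\cA_{\{p\}}\to\cA_{\{q,p\}}\to R_q\otimes\underline\CC_{\{q,p\}}\to0.
\]
The summands of $\cI_q^\bullet$ indexed by $r\ge p$ form a subcomplex, which is a shift of $\cI_p^\bullet$. By the long exact sequence, the quotient complex is a flabby resolution of $\underline\CC_{\{q,p\}}$. Its summands are indexed by $[q,\one]\setminus[p,\one]$, which is disjoint from $U$. So $\mathrm R\Gamma_U$ kills the last term of the sequence.

By (\ref{eqn:hom}), composition with $\lambda$ is therefore injective on $\Hom(W_p,M)$. But the composite of $\lambda$ with $W_p\to L_p\subseteq\nabla_p$ is $\ell(s)$ times the natural map $W_{\{q,p\}}\to\nabla_p$, and so is zero. Thus no nonzero map $W_p\to M$ factors through $L_p$, and $\mu_p=0$. The equivalences now follow from Theorem~\ref{thm:main}.
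\end{proof}

The next corollary shows that it is enough to avoid the resonant hyperplanes on one side of each facet.

\begin{corollary}
If $\nu_\sigma(\beta)\notin\nu_\sigma(\NN A)$ for every facet $\sigma$, then $H_A(\beta)$ is the annihilator of a single function.
\end{corollary}

\begin{proof}
Here $U=\{\one\}$, so each $C_p$ is concentrated in its top degree, and (\ref{eqn:cellular}) vanishes for $i<0$. Let $j$ be the largest index with $H_j(W_U\otimes K)\ne0$. A simple submodule $L_p$ of this homology gives a nonzero map $W_p\to W_U\otimes K[-j]$. So $j=0$, and $\beta$ is not rank-jumping. Now $U^*=\cP$, and $\rho_p=\vol(\tau_p)>0$ when $p$ is minimal in $\cP$.
\end{proof}

\begin{remark}
Suppose that $\NN A$ is normal. Then each $\ZZ\tau$ is saturated and $\nu_\sigma(\NN A)=\NN$ \cite[Lemma~5.1]{saito-iso}. So $\cP$ is the set of faces $\tau$ with $\beta\in\ZZ^d+\CC\tau$, and such a face is in $U^*$ exactly when $\nu_\sigma(\beta)<0$ for all facets $\sigma\supseteq\tau$.

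If $A$ is also homogeneous and $\beta\in\ZZ^d$, then (\ref{eqn:rho}) is the recursion for the values at $1$ of the local $h^*$-polynomials of the faces of $\operatorname{conv}(A)$. So our thin cosets correspond to the thin polytopes of \cite{bkn}, from which we borrow the word. For such $A$ and $\beta\in\NN A$, the system $H_A(\beta)$ is Weyl closed if and only if $\operatorname{conv}(A)$ is not thin.
\end{remark}

For simplicial cones we can treat rank-jumping parameters as well. Write $U_p=U\cap[p,\one]$, and let $\vee$ denote the join in $[p,\one]$.

\begin{theorem}
\label{thm:simplicial}
Suppose that $\RR_{\ge0}A$ is simplicial, and let $\beta$ be arbitrary. Then $g_{pq}=1$ for $p\le q$, and $\dim N_p$ is the number of minimal elements of $U_p$. The number $\mu_p$ counts the minimal elements $r$ of $U_p$ such that
\begin{enumerate}
\item for every $q\lessdot p$, the element $r$ is not minimal in $U_q$, and
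\item for every $q\gtrdot p$ with $q\not\le r$, the element $r\vee q$ is not minimal in $U_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose coordinates on $\CC^d$ whose axes are spanned by the rays of the cone. For $p\le r$, let $y_{pr}$ be the product of the coordinates belonging to rays in $\tau_r$ but not in $\tau_p$. Compatible functions on coordinate subspaces glue. So for $r>p$, the sections of $\cA_{[p,\one]}$ over $\{q:q<r\}$ are $R_r/\langle y_{pr}\rangle$. It follows that $\cL^p=\cA_{[p,\one]}$, and that for an upper set $V$,
\[
\Gamma_V\cL^p=\langle y_{pr}:r\in V,\ r\ge p\rangle\subseteq R.
\]
So the $y_{pr}$ with $r$ minimal in $U_p$ form a basis of $N_p$.

Likewise, $\Hom(\cL^p,\cL^q)=\Gamma_{[p,\one]}\cL^q$ is generated by the multiplications by $y_{qr}$, for $r\ge p,q$. Each of these is a composite of \emph{up maps} followed by \emph{down maps}. An up map $\cL^p\to\cL^q$ has $q\gtrdot p$ and is multiplication by $1$. A down map $\cL^p\to\cL^q$ has $q\lessdot p$ and is multiplication by $y_{qp}$. As $\mm N=0$, the number $\mu_p$ is the dimension of the common kernel on $N_p$ of the up and down maps.

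A down map sends $y_{pr}$ to $y_{qr}$. An up map sends $y_{pr}$ to $y_{pq}y_{qr}\in\mm\,\Gamma_U\cL^q$ if $q\le r$, and to $y_{q,r\vee q}$ otherwise. A monomial is nonzero in $N_q$ exactly when it is a minimal generator of $\Gamma_U\cL^q$. Each map takes distinct monomials to distinct monomials. So the common kernel is spanned by the basis elements that satisfy (1) and (2).
\end{proof}

\begin{corollary}
\label{coro:curves}
Let $A$ have columns $(1,k_j)$, where $0=k_1<\dots<k_n=k$ have greatest common divisor $1$ and $k\ge3$. Put $\nu_1(\beta)=\beta_2$ and $\nu_2(\beta)=k\beta_1-\beta_2$.
\begin{enumerate}
\item $H_A(\beta)$ fails to be Weyl closed if and only if $\beta\in\ZZ^2$ and $\nu_i(\beta)\in\nu_i(\NN A)$ for exactly one $i$.
\item $H_A(\beta)$ is Weyl closed, but is not the annihilator of a single function, if and only if $\beta\in\ZZ^2\setminus\NN A$ and $\nu_i(\beta)\in\nu_i(\NN A)$ for both $i$.
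\end{enumerate}
\end{corollary}

\begin{proof}
If $\beta\notin\ZZ^2$, then $\cP$ consists of $\one$ and at most two cosets of rays. These cosets have $\rho_p=1$, and $\rho_\one\ge k-2\ge1$. Also $\mu_p\le\dim N_p=1$ for all $p$. So $H_A(\beta)$ is the annihilator of a single function.

If $\beta\in\ZZ^2$, then $\cP=\{o,p_1,p_2,\one\}$, where $o=\{\beta\}$ and $p_i=\{c:\nu_i(c)=\nu_i(\beta)\}$. We have $\rho_o=1$, $\rho_{p_i}=0$ and $\rho_\one=k-1$. Theorem~\ref{thm:simplicial} gives the socle in each case:
\[
\begin{array}{c|ccccc}
U&\{\one\}&\{p_2,\one\}&\{p_1,\one\}&\{p_1,p_2,\one\}&\cP\\ \hline
\text{socle}&L_o&L_{p_1}&L_{p_2}&L_o^2\oplus L_\one&L_\one
\end{array}
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
\label{ex:cubic}
For the cubic of the introduction, $U=\{p_2,\one\}$ and $T/W_U=T_{p_1}$. Since $T$ is free over $R$ and $R_{p_1}=R/\langle s_2\rangle$, the connecting map
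\[
\nabla_{p_1}\cong\Tor_1^R(T_{p_1},\CC)\longrightarrow M_A(\beta)
\]
is injective. Up to sign, it sends the class of $w\in T$ to the class of $s_2w$. In $T$ we have $X\otimes1=E_2\otimes t^{(0,-1)}=s_2(1\otimes t^{(0,-1)})$, and so $P\otimes1=s_2(1\otimes t^{(1,-1)})$. The point $(1,-1)$ is deep in $p_1$. Hence the class of $P$ generates a copy of $L_{p_1}$ in $M_A(\beta)$, and $P\notin H_A(\beta)$.

Each $N_p$ has dimension one, and the down map $N_{p_2}\to N_o$ is nonzero. By Theorem~\ref{thm:main}(3), $L_{p_1}$ is the whole torsion submodule. So the Weyl closure is $H_A(\beta)+DP$.
\end{example}

The criteria of Theorems~\ref{thm:nonjumping} and~\ref{thm:simplicial} use only $\cP$, $U$ and the set of thin cosets. We finish by showing that these data are not enough in general.

\begin{proposition}
There are two pairs $(A,\beta)$ with $d=5$, and an isomorphism between their posets $\cP$ that preserves both $U$ and the set of thin cosets, such that exactly one of the two systems is Weyl closed.
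\end{proposition}

\begin{proof}
Let $C\subseteq\RR^5$ be the cone over the four-dimensional cross-polytope, or over a small rational perturbation of it. The two cones have the same face lattice. Let $v_1,\dots,v_4$ be the primitive generators of the rays corresponding to the vertices $e_1,-e_1,e_2,-e_2$. For the first cone, $v_1+v_2=v_3+v_4$. Choose the second cone so that the $v_i$ are linearly independent. Fix a lattice point $\beta$ interior to both cones, and an integer $k$ that exceeds $\nu_\sigma(\beta)$ for all facets $\sigma$ of both.

Let $C_\ZZ=C\cap\ZZ^5$. Let $J$ be the set of $c\in C_\ZZ$ such that each $v_i$ lies on some facet $\sigma$ with $\nu_\sigma(c)>\nu_\sigma(\beta)$. Then $J+C_\ZZ\subseteq J$, so $J\cup kC_\ZZ$ is a semigroup. It is finitely generated, because $\CC[C_\ZZ]$ is finite over $\CC[kC_\ZZ]$. Let $A$ generate it, with $kv_i$ as the only column on the ray of $v_i$.

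Let $\tau$ be a nonzero face other than these four rays. Any point of $C_\ZZ$ lands in $J$ after adding a large multiple of a lattice point in the relative interior of $\tau$. So $\ZZ\tau$ is saturated, and the only resonant coset of $\tau$ lies in $U$. On the other hand, the line $\beta+\RR v_i$ misses $J$. It also misses $kC_\ZZ$, since $0<\nu_\sigma(\beta)<k$. Thus $Z=\cP\setminus U$ consists of $o=\{\beta\}$ and of $k$ cosets for each of the four rays. Of the latter, only the cosets $p_i=\beta+\ZZ kv_i$ contain $o$.

By (\ref{eqn:rho}), the thin elements of $Z$ are $p_1,\dots,p_4$. Go through the remaining faces in order of increasing dimension, and add to $A$ a distant element of $\NN A$ in the relative interior of each. This makes the volume of that face as large as we please, and changes neither its proper faces nor the semigroup. So we may assume that $p_1,\dots,p_4$ are the only thin cosets. The combinatorial data of the two pairs now agree.

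There is an exact sequence $0\to\Tor_1^R(W_Z,\CC)\to M_A(\beta)\to\nabla_\one$, and $\nabla_\one$ has socle $L_\one$. By Theorem~\ref{thm:functor}, $\mu_{p_i}$ is therefore the dimension of the subspace of
\[
\Tor_1^R(\cL^{p_i}(Z),\CC)=\Tor_1^R(R_{p_i},\CC)=v_i^\perp\subseteq(\CC^5)^*
\]
that is killed by all radical morphisms.

A morphism $\cL^{p_i}\to\cL^q$ acts here through its stalk at $p_i$, and $\mm$ kills $\Tor$. So only $q=o$ matters. In that case the stalk map takes $R_{p_i}$ into $\Gamma_{\{p_i\}}\cL^o=\mm R_{p_i}$. Every such stalk map occurs, by (\ref{eqn:flabby}) applied to the filtration of $\cL^{p_i}/\cA_{\{p_i\}}$. All of them are multiples of one isomorphism $R_{p_i}\cong\mm R_{p_i}$.

Consider the exact sequence
\[
0\to\bigoplus_{j=1}^4\mm R_{p_j}\to\cL^o(Z)\to\CC\to0.
\]
Up to nonzero scalars, its connecting map $\Tor_2^R(\CC,\CC)=\bigwedge^2(\CC^5)^*\to\bigoplus_jv_j^\perp$ is $\omega\mapsto(\omega(v_j,\cdot))_j$, as one reads from the Koszul complex. Hence
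\[
\mu_{p_i}=\dim\big\{\omega(v_i,\cdot):\ \omega\in{\textstyle\bigwedge^2}(\CC^5)^*,\ \omega(v_j,\cdot)=0\text{ for all }j\ne i\big\}.
\]
This is $0$ when $v_1+v_2=v_3+v_4$, and is $1$ when the $v_j$ are independent. By Theorem~\ref{thm:main}(4), the first system is Weyl closed and the second is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adolphson} A.~Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

\bibitem{bbfk} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem{berkesch} C.~Berkesch, \emph{The rank of a hypergeometric system}, Compos. Math. \textbf{147} (2011), 284--318.

\bibitem{bkn} C.~Borger, A.~Kretschmer and B.~Nill, \emph{Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial}, arXiv:2207.09323.

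\bibitem{braden-lunts} T.~Braden and V.~A.~Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}, Adv. Math. \textbf{201} (2006), 408--453.

\bibitem{bressler-lunts} P.~Bressler and V.~A.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compos. Math. \textbf{135} (2003), 245--278.

\bibitem{fang} J.~Fang, \emph{Composition series for GKZ-systems}, arXiv:1805.05604.

\bibitem{gkz} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~2, 12--26.

\bibitem{matusevich} L.~F.~Matusevich, \emph{Weyl closure of hypergeometric systems}, arXiv:0707.1120.

\bibitem{mmw} L.~F.~Matusevich, E.~Miller and U.~Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem{rw} T.~Reichelt and U.~Walther, \emph{Weight filtrations on GKZ-systems}, arXiv:1809.04247.

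\bibitem{saito-iso} M.~Saito, \emph{Isomorphism classes of $A$-hypergeometric systems}, Compos. Math. \textbf{128} (2001), 323--338.

\bibitem{saito-irr} M.~Saito, \emph{Irreducible quotients of $A$-hypergeometric systems}, Compos. Math. \textbf{147} (2011), 613--632.

\bibitem{steiner-dual} A.~Steiner, \emph{Dualizing, projecting, and restricting GKZ systems}, arXiv:1805.02727.

\bibitem{sturmfels} B.~Sturmfels, \emph{Solving algebraic equations in terms of $\mathcal A$-hypergeometric series}, Discrete Math. \textbf{210} (2000), 171--181.

\bibitem{tsai} H.~Tsai, \emph{Algorithms for algebraic analysis}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{walther} U.~Walther, \emph{Duality and monodromy reducibility of $A$-hypergeometric systems}, Math. Ann. \textbf{338} (2007), 55--74.

\end{thebibliography}

\end{document}
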